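\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\sP}{\mathrm{P}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\sN}{\mathrm{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{A Short Proof of the DoF Outer Bound for the MISO Broadcast Channel with Alternating/Hybrid CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the $K$-user multiple-input single-output (MISO) broadcast channel (BC) in which the transmitter's knowledge of each channel vector is perfect, delayed or absent. Rassouli, Hao and Clerckx bounded its degrees of freedom (DoF) region in terms of the marginal probabilities of these three states. Their proof depends on the aligned image set argument of Davoodi and Jafar. We give a short, self-contained proof of the whole bound that uses only textbook information inequalities. The main step is to draw a second input from the posterior distribution of one receiver, and to compare two receivers through this copy. Nothing is quantized or counted, and the fading needs only a finite second moment and a finite differential entropy. The bound of the same authors that involves the joint state probabilities then follows in a few lines.
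\end{abstract}

\section{Introduction}
The DoF of a MISO BC are governed by the channel state information at the transmitter (CSIT). Maddah-Ali and Tse \cite{MAT} showed that completely outdated CSIT still increases the DoF. Tandon \emph{et al.} \cite{Tandon} studied two users whose CSIT alternates among the perfect (P), delayed (D) and not known (N) states. For $K$ users and Gaussian fading, Chen, Yang and Elia \cite{CYE} bounded a weighted sum of the DoF in terms of the quality of the current CSIT. Rassouli, Hao and Clerckx \cite[Theorem 1]{RHC} gave an outer bound made of these weighted inequalities and of a second family, on unweighted sums, that distinguishes D from N. Their theorem is the subject of this paper.

The main difficulty is in the second family. Already for two users in the fixed state PN, it says that the sum DoF is at most one. This was conjectured in \cite{Tandon}, following a conjecture of Lapidoth, Shamai and Wigger \cite{LSW}, and was proved by Davoodi and Jafar \cite{DJ}. They bring the channel to a canonical form, replace it by a discrete deterministic channel, reduce to codewords that are functions of their image at one receiver, and bound the expected number of such images that align at the other. Later works such as \cite{DYJ,DJcoh} follow the same aligned image set method, and we know of no earlier proof of the PN bound that avoids it. The proof in \cite{RHC} refers to \cite{DJ} for this step. For the weighted family it also uses a theorem on feedback in degraded BCs, together with either a sliding window entropy inequality or an extremal inequality.

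The proof given here needs none of these tools. Its contributions are the following.
\begin{itemize}
\item The entropies at two receivers are compared by two short chains of information inequalities (Lemma \ref{lem:copy}). This replaces the aligned image set argument, and it treats any mixture of known and unknown slots at once.
\item Both families are deduced from this one comparison. It is applied to single slots for the weighted sums and to the whole block for the unweighted sums.
\end{itemize}

Several ingredients are borrowed. The side information given to the receivers and the telescoping of Fano's inequalities are those of \cite{CYE,RHC}, where the weighted sum is also reduced to single slots. The underlying geometric fact is that two distant inputs look alike only for a thin set of channels. This is the idea of \cite{DJ}, and it also drives Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}. Conditionally independent copies were used to prove information inequalities by Zhang and Yeung \cite{ZY}, and posterior samples are a familiar tool for random linear measurements; see, e.g., \cite{RP,JKDP,OAI}. Entropy maximization under a logarithmic moment constraint was applied to the BC in \cite{LSW}. What we believe to be new is the way the copy is used in the proof of Lemma \ref{lem:copy}.

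Section \ref{sec:model} describes the channel, Section \ref{sec:bound} states the outer bound, and Section \ref{sec:proof} proves it. Section \ref{sec:joint} derives the bound with joint probabilities, and Section \ref{sec:concl} concludes.

Logarithms are natural, $(\cdot)^H$ is the conjugate transpose, and $[a:b]=\{a,\ldots,b\}$. We write $Y_{[1:i]}=(Y_1,\ldots,Y_i)$ and $Y^t=(Y(1),\ldots,Y(t))$. The letter $c$ stands for a constant that may change from line to line. It depends only on the numbers of users and antennas and on the laws of the fading and the noise.

\section{System Model}\label{sec:model}
A transmitter with $M$ antennas has a uniformly distributed message $W_k$ of rate $R_k$ for each of $K$ single-antenna users. In slot $t$, user $k$ observes
\begin{equation}\label{eq:model}
Y_k(t)=\bH_k^H(t)\bX(t)+Z_k(t),\qquad k\in[1:K],\ t\in[1:n],
\end{equation}
where the inputs $\bX(t)\in\mathbb{C}^M$ satisfy $\sum_{t=1}^n\|\bX(t)\|^2\le nP$. The channel vectors are copies of a random vector $\bH$, and the noises are copies of a random variable $Z$. All messages, channel vectors and noises are mutually independent. Every receiver knows the collection $\Omega^n$ of all channel vectors.

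We assume that $\bH$ and $Z$ have finite second moments and finite differential entropies. For the fading, this is the i.i.d.\ case of the condition in \cite{LSW}. The system model of \cite{RHC} leaves the laws unspecified. Its proofs use the bounded coefficients with bounded densities of \cite{DJ} and, in the appendix, Gaussian fading. Our assumption covers both.\footnote{Some non-degeneracy is necessary. Let $M=K=2$, let the state be PN, and let $\bH$ be uniform on the two coordinate vectors. Sending the symbol of user 1 on the antenna that user 1 hears, and that of user 2 on the other antenna, achieves $(d_1,d_2)=(1,\frac12)$.}

The CSIT pattern is the array of states $S_k(t)\in\{\sP,\sD,\sN\}$. It may be deterministic or random, and it is independent of the messages, channels and noises. We reveal it to all terminals in advance, which can only help them. The input $\bX(t)$ is a function of the pattern, the messages, and the vectors $\bH_k(\tau)$ with
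\[
S_k(\tau)=\sP,\ \tau\le t\qquad\text{or}\qquad S_k(\tau)=\sD,\ \tau<t.
\]
Let $n_Q^k$ be the number of slots in which user $k$ is in state $Q$. The marginal probabilities are $\lambda_Q^k=\lim_{n\to\infty}\E[n_Q^k]/n$. This includes fixed (hybrid) CSIT, alternating CSIT and their mixtures.

Rates are achievable if the error probability can be made to vanish as $n\to\infty$. The DoF region consists of the tuples $(d_1,\ldots,d_K)$ with $d_k=\lim_{P\to\infty}R_k(P)/\log P$, where $(R_1(P),\ldots,R_K(P))$ lies in the closure of the achievable rates at power $P$.

\section{The outer bound in terms of the marginals}\label{sec:bound}
\begin{theorem}[{Rassouli, Hao and Clerckx \cite[Theorem 1]{RHC}}]\label{thm:main}
For every $j\in[1:K]$ and every list $\pi(1),\ldots,\pi(j)$ of distinct users, each point of the DoF region satisfies
\begin{align}
\sum_{i=1}^j\frac{d_{\pi(i)}}{i}&\le 1+\sum_{i=2}^j\frac{\sum_{r=1}^{i-1}\lambda_\sP^{\pi(r)}}{i(i-1)},\label{eq:weighted}\\
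\sum_{i=1}^j d_{\pi(i)}&\le 1+\sum_{i=1}^{j-1}\big(\lambda_\sP^{\pi(i)}+\lambda_\sD^{\pi(i)}\big).\label{eq:sum}
\end{align}
\end{theorem}
In \cite{RHC}, inequality \eqref{eq:sum} is written for the order in which $\lambda_\sP^{\pi(i)}+\lambda_\sD^{\pi(i)}$ is nondecreasing. That order minimizes the right side, so the two statements are equivalent. The hypothesis $M\ge K$ made there will not be needed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Relabel the users so that $\pi(i)=i$. Fix $P\ge1$, a code and a realization of the pattern. All entropies and expectations are conditioned on this realization, over which we average at the end. For a random vector $\bV$, define
\[
\ell(\bV)=\E\log(1+\|\bV\|^2).
\]
We begin with two maximum entropy bounds, in which $\ell(\bV)$ appears with opposite signs.

\begin{lemma}\label{lem:maxent}
Let $\bV\in\mathbb{C}^M$ have a finite second moment. Whatever the dependence among $\bH$, $Z$ and $\bV$,
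\begin{align}
h(\bH^H\bV+Z)&\le \ell(\bV)+\log(1+\ell(\bV))+c,\label{eq:up}\\
h(\bH|\bV)&\le-\ell(\bV)+\E|\bH^H\bV|^2+c.\label{eq:down}
\end{align}
\end{lemma}
\begin{proof}
Since relative entropy is nonnegative, $h(A|B)\le-\E\log f(A|B)$ for every conditional density $f$. For \eqref{eq:up}, take the density $f(y)=\frac{\varepsilon}{\pi}(1+|y|^2)^{-1-\varepsilon}$ on $\mathbb{C}$, with $\varepsilon=1/(1+\ell(\bV))$. The Cauchy--Schwarz inequality gives $1+|\bH^H\bV+Z|^2\le(1+\|\bV\|^2)(1+\|\bH\|^2+|Z|^2)$. Hence
\[
h(\bH^H\bV+Z)\le\log\frac{\pi}{\varepsilon}+(1+\varepsilon)\big(\ell(\bV)+\E\|\bH\|^2+\E|Z|^2\big),
\]
and \eqref{eq:up} follows from $\varepsilon\le1$ and $\varepsilon\ell(\bV)\le1$. For \eqref{eq:down}, take the complex Gaussian density with inverse covariance matrix $\mathbf{I}+\mathbf{v}\mathbf{v}^H$, namely
\[
f(\mathbf{g}|\mathbf{v})=\pi^{-M}(1+\|\mathbf{v}\|^2)\exp\big(-\|\mathbf{g}\|^2-|\mathbf{g}^H\mathbf{v}|^2\big).\qedhere
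\]
\end{proof}

To keep track of the lower order terms, put
\[
p_t=\frac{\E\|\bX(t)\|^2}{P},\qquad \delta_t=\log(1+\log P)+8p_t+c,
\]
with $c$ large enough. As $\sum_tp_t\le n$, we have $\sum_t\delta_t\le n\log(1+\log P)+cn$. By Jensen's inequality and $\log(1+x)\le x$, every $\bV$ with $\E\|\bV\|^2\le4Pp_t$ satisfies
\begin{equation}\label{eq:power}
\ell(\bV)\le\log P+4p_t,\qquad \log(1+\ell(\bV))\le\log(1+\log P)+4p_t.
\end{equation}

The next lemma is the heart of the proof. It says that user $m$ can gain on user $q$ only in the slots where the input or the side information may depend on the channel of user $q$.

\begin{lemma}\label{lem:copy}
Let $m\ne q$ be users and let $\cN\subseteq\cT\subseteq[1:n]$. Write $\bX$, $Y_k$ and $Z_k$ for the sequences in \eqref{eq:model} restricted to $\cT$, and put $G=(\bH_q(t))_{t\in\cN}$. Let $U$ be a random vector that includes every channel vector not in $G$. If
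\begin{equation}\label{eq:indep}
(\bX,U),\quad G,\quad Z_q,\quad Z_m\quad\text{are mutually independent},
\end{equation}
then
\begin{equation}\label{eq:compare}
h(Y_m|U,G)-h(Y_q|U,G)\le|\cT\setminus\cN|\log P+\sum_{t\in\cT}\delta_t.
\end{equation}
\end{lemma}
\begin{proof}
Given $(\bX,U,G)$, each of $Y_m$ and $Y_q$ has entropy $|\cT|h(Z)$. Together with \eqref{eq:up}, this shows that both entropies in \eqref{eq:compare} are finite. Since $G$ is independent of $(\bX,U,Y_m)$, their difference equals
\begin{equation}\label{eq:diff}
I(\bX;Y_m|U)-I(\bX;Y_q,G|U).
\end{equation}

Using fresh randomness, draw $\bX'$ from the conditional law of $\bX$ given $(Y_q,G,U)$. Then $(\bX',Y_q,G,U)$ has the same law as $(\bX,Y_q,G,U)$. Put
\[
\bD(t)=\bX(t)-\bX'(t),\qquad \ell_t=\ell(\bD(t)).
\]
The equality of laws has two consequences. First, $\E\|\bD(t)\|^2\le4Pp_t$, so \eqref{eq:power} applies to $\ell_t$. Second, $Z'(t)=Y_q(t)-\bH_q^H(t)\bX'(t)$ has the law of $Z$, so
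\begin{equation}\label{eq:orth}
\E|\bH_q^H(t)\bD(t)|^2=\E|Z'(t)-Z_q(t)|^2\le4\E|Z|^2.
\end{equation}

For user $q$, we have
\begin{align}
I(\bX;Y_q,G|U)&=I(\bX';Y_q,G|U)\label{eq:q1}\\
&\ge I(\bX';\bX,G|U)\label{eq:q2}\\
&=I(\bX;\bX'|U)+h(G)-h(G|\bX,\bX',U)\label{eq:q3}\\
&\ge I(\bX;\bX'|U)+\sum_{t\in\cN}\big[h(\bH)-h(\bH_q(t)|\bD(t))\big]\label{eq:q4}\\
&\ge I(\bX;\bX'|U)+\sum_{t\in\cN}(\ell_t-c).\label{eq:q5}
\end{align}
Here \eqref{eq:q1} is the equality of laws, and \eqref{eq:q2} is data processing, as $\bX'$ and $\bX$ are independent given $(Y_q,G,U)$. Step \eqref{eq:q3} is the chain rule with $G$ independent of $(\bX,U)$. Step \eqref{eq:q4} uses subadditivity and drops conditions, and \eqref{eq:q5} follows from \eqref{eq:down} and \eqref{eq:orth}. In particular, $I(\bX;\bX'|U)$ is finite.

For user $m$, we have
\begin{align}
I(\bX;Y_m|U)&\le I(\bX;\bX',Y_m|U)\nonumber\\
&=I(\bX;\bX'|U)+h(Y_m|\bX',U)-|\cT|h(Z)\label{eq:m1}\\
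&\le I(\bX;\bX'|U)+\sum_{t\in\cT}\big[h\big(\bH_m^H(t)\bD(t)+Z_m(t)\big)-h(Z)\big]\label{eq:m2}\\
&\le I(\bX;\bX'|U)+\sum_{t\in\cT}\big(\ell_t+\log(1+\ell_t)+c\big).\label{eq:m3}
\end{align}
In \eqref{eq:m1}, $Z_m$ is independent of $(\bX,\bX',U)$ by \eqref{eq:indep} and the construction of $\bX'$. In \eqref{eq:m2}, we subtract from $Y_m(t)$ the term $\bH_m^H(t)\bX'(t)$, which is a function of $(\bX',U)$, and then use subadditivity and drop the conditions. Step \eqref{eq:m3} is \eqref{eq:up}.

Subtract \eqref{eq:q5} from \eqref{eq:m3}. The term $I(\bX;\bX'|U)$ cancels, and so does $\sum_{t\in\cN}\ell_t$. Thus \eqref{eq:diff} is at most
\[
\sum_{t\in\cT\setminus\cN}\ell_t+\sum_{t\in\cT}\big(\log(1+\ell_t)+c\big),
\]
and \eqref{eq:power} gives \eqref{eq:compare}.
\end{proof}

The cancellation has a simple interpretation. Suppose the copy misses the input by a large distance $\rho$ in some slot. User $m$ then learns at most about $\log\rho^2$ beyond the copy. But the input and its copy confine the channel of user $q$ to within about $1/\rho$ of a complex hyperplane, and this contributes the same $\log\rho^2$ to the lower bound for user $q$.

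It remains to apply Fano's inequality. Let $A_i=(W_{[1:i-1]},\Omega^n)$. Since $W_i$ is independent of $A_i$,
\begin{equation}\label{eq:fano}
nR_i-n\epsilon_n\le I(W_i;Y_i^n|A_i)\le I(W_i;Y_{[1:i]}^n|A_i),
\end{equation}
where $\epsilon_n=\frac1n+P_e\sum_kR_k$ and $P_e$ is the error probability given the pattern. We write $a\lesssim b$ for
\[
a\le b+cn\big(1+\log(1+\log P)+\epsilon_n\big).
\]
The extra term disappears when we average over the pattern, divide by $n\log P$, and let first $n$ and then $P$ tend to infinity. We call this \emph{passing to the limit}.

The two ends of each telescoping sum below are handled by
\begin{equation}\label{eq:ends}
h(Y_1^n|A_1)\lesssim n\log P,\qquad -h(Y_j^n|A_{j+1})\lesssim0,\qquad -h(Y_{[1:j]}^n|A_{j+1})\lesssim0.
\end{equation}
The first bound follows from \eqref{eq:up} and \eqref{eq:power} with $\bV=\bX(t)$. The other two follow by conditioning on $\bX^n$ as well, which leaves only the noise.

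\subsection{Proof of $\sum_{i=1}^j\frac{d_i}{i}\le1+\sum_{i=2}^j\frac{\sum_{r=1}^{i-1}\lambda_\sP^r}{i(i-1)}$}
By \eqref{eq:fano}, $nR_i\lesssim h(Y_{[1:i]}^n|A_i)-h(Y_{[1:i]}^n|A_{i+1})$. Dividing by $i$, summing and using \eqref{eq:ends}, we get
\begin{equation}\label{eq:tele}
\sum_{i=1}^j\frac{nR_i}{i}\lesssim n\log P+\sum_{i=2}^j\frac{B_i}{i(i-1)},
\end{equation}
where
\begin{align*}
B_i&=(i-1)\,h(Y_{[1:i]}^n|A_i)-i\,h(Y_{[1:i-1]}^n|A_i)\\
&=(i-1)\,h(Y_i^n|Y_{[1:i-1]}^n,A_i)-h(Y_{[1:i-1]}^n|A_i).
\end{align*}
Fix $i$, and for $r<i$ let $C_{r,t}=\big(A_i,Y_{[1:i-1]}^{t-1},Y_{[1:r-1]}(t)\big)$. The chain rule gives $h(Y_{[1:i-1]}^n|A_i)=\sum_{r<i}\sum_th(Y_r(t)|C_{r,t})$. For each $r<i$, dropping conditions gives $h(Y_i^n|Y_{[1:i-1]}^n,A_i)\le\sum_th(Y_i(t)|C_{r,t})$. Hence
\begin{equation}\label{eq:B}
B_i\le\sum_{r=1}^{i-1}\sum_{t=1}^n\big[h(Y_i(t)|C_{r,t})-h(Y_r(t)|C_{r,t})\big].
\end{equation}

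Apply Lemma \ref{lem:copy} to each bracket with $m=i$, $q=r$ and $\cT=\{t\}$. Take $\cN=\emptyset$ if $S_r(t)=\sP$ and $\cN=\{t\}$ otherwise, and let $U$ be $C_{r,t}$ with $G$ removed. The inputs up to slot $t$ use neither $G$ nor any noise, and $C_{r,t}$ contains neither $Y_r(t)$, nor $Y_i(t)$, nor any output after slot $t$. So $(\bX(t),U)$ is a function of messages, channel vectors and noises other than $G$, $Z_r(t)$ and $Z_i(t)$, and \eqref{eq:indep} holds. The bracket is therefore at most $\log P+\delta_t$ if $S_r(t)=\sP$, and at most $\delta_t$ otherwise. It follows that
\[
B_i\lesssim\sum_{r=1}^{i-1}n_\sP^r\log P.
\]
Substituting in \eqref{eq:tele} and passing to the limit proves \eqref{eq:weighted}.

\subsection{Proof of $\sum_{i=1}^jd_i\le1+\sum_{i=1}^{j-1}(\lambda_\sP^i+\lambda_\sD^i)$}
By \eqref{eq:fano}, $nR_i\lesssim h(Y_i^n|A_i)-h(Y_i^n|A_{i+1})$. Summing over $i$ gives
\[
\sum_{i=1}^jnR_i+h(Y_j^n|A_{j+1})\lesssim n\log P+\sum_{i=1}^{j-1}\big[h(Y_{i+1}^n|A_{i+1})-h(Y_i^n|A_{i+1})\big].
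\]
Apply Lemma \ref{lem:copy} to each bracket with $m=i+1$, $q=i$, $\cT=[1:n]$ and $\cN=\{t:S_i(t)=\sN\}$, and let $U$ be $A_{i+1}$ with $G$ removed. The transmitter never learns $G$ or any noise, so \eqref{eq:indep} holds. We obtain
\begin{equation}\label{eq:chain}
\sum_{i=1}^jnR_i+h(Y_j^n|A_{j+1})\lesssim\Big(n+\sum_{i=1}^{j-1}(n_\sP^i+n_\sD^i)\Big)\log P.
\end{equation}
By \eqref{eq:ends}, the entropy on the left can be dropped. Passing to the limit proves \eqref{eq:sum} and completes the proof of Theorem \ref{thm:main}.\hfill$\square$

\section{The outer bound in terms of the joint probabilities}\label{sec:joint}
The second bound of \cite{RHC} is worked out there for three and four users. We record the general case, which follows their way of combining inequalities but rests only on the previous section. Let $\lambda(a,b)$ be the limiting expected fraction of slots in which users $a$ and $b$ are both in state P.

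\begin{theorem}[{\cite[Theorem 2]{RHC}}]
Suppose that state $\sD$ does not occur and that $\lambda_\sP^k=\lambda_\sP$ for all $k$. For $j\in[3:K]$, distinct users $\pi(1),\ldots,\pi(j)$ and $1\le a<b<j$, each point of the DoF region satisfies
\[
2\sum_{i=1}^{j-1}d_{\pi(i)}+d_{\pi(j)}\le2+2(j-2)\lambda_\sP+\lambda(\pi(a),\pi(b)).
\]
\end{theorem}
\begin{proof}
Take $\pi(i)=i$. Apply \eqref{eq:chain} to the users in $[1:j-1]$, once with $a$ last and once with $b$ last. For $k\in\{a,b\}$, this gives
\begin{equation}\label{eq:two}
\sum_{i<j}nR_i+h(Y_k^n|A_j)\lesssim\Big(n+\sum_{i<j,\ i\ne k}n_\sP^i\Big)\log P.
\end{equation}
Let $\tilde Y(t)=Y_a(t)$ if $S_a(t)=\sN$, and $\tilde Y(t)=Y_b(t)$ otherwise. Exchanging the labels $a$ and $b$ in the slots of the second kind makes $\tilde Y^n$ the output of a single user. This user is in state N except in the $n_{ab}$ slots where $a$ and $b$ are both in state P. By \eqref{eq:fano}, \eqref{eq:ends} and Lemma \ref{lem:copy} on the whole block,
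\[
nR_j\lesssim h(Y_j^n|A_j)\lesssim h(\tilde Y^n|A_j)+n_{ab}\log P.
\]
The other $n$ outputs of $a$ and $b$ have entropy $nh(Z)$ given $(\tilde Y^n,A_j,\bX^n)$. Thus $h(\tilde Y^n|A_j)\lesssim h(Y_a^n,Y_b^n|A_j)$, and so
\[
nR_j\lesssim h(Y_a^n|A_j)+h(Y_b^n|A_j)+n_{ab}\log P.
\]
Add this to the two inequalities \eqref{eq:two} and pass to the limit.
\end{proof}

\section{Conclusion}\label{sec:concl}
The outer bounds of \cite{RHC} for the $K$-user MISO BC with alternating/hybrid CSIT were derived from one comparison between two receivers. The comparison was proved on the original channel, using a posterior copy of the input and two maximum entropy bounds. The proof shows that the corresponding rate inequalities hold up to an additive term $O(\log\log P)$, whenever the fading and the noise have finite second moments and finite differential entropies. The achievability results and the two-user MIMO bound of \cite{RHC} are separate statements and were not considered here.

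\end{document}
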